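\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the strengthened Dehn's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ito's theorem, conjectured by Greene and Wiest, that a non-trivial knot bounds no singular disc with just two holes of opposite signs. The main step is a computation of intersection numbers on a torus.
\end{abstract}
\maketitle

Consider an oriented knot $K$ in $S^{3}$. Following Greene and Wiest \cite{gw}, we call a smooth map $D:D^{2}\rightarrow S^{3}$ a {\em compressing disc} if it parametrizes $K$ on $\partial D^{2}$ and is transverse to $K$ in the interior. An interior point sent to $K$ is a {\em hole}, and the orientations give each hole a sign. The {\em framing function} $n_{K}$ assigns to $k\in\Z$ the least number of holes of a compressing disc whose signs add up to $k$.

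This note gives a simpler proof of the following result, which was conjectured in \cite{gw} and proved by Ito \cite{it}.

\begin{theorem}
\label{theorem:main}
Every non-trivial knot $K$ in $S^{3}$ satisfies $n_{K}(0)\geq 4$.
\end{theorem}

The number $n_{K}(0)$ is even, and Dehn's lemma \cite{pa} shows that it is non-zero for a non-trivial knot. Thus the theorem strengthens Dehn's lemma by excluding the next possible value.

In \cite{it}, a disc with two holes is turned into a singular torus in the $0$-surgery of $K$, and Gabai's work reduces the problem to knots of genus one. We keep this reduction, and also the idea of intersecting the singular torus with a capped Seifert surface. What is new is the treatment of genus one, which occupies most of \cite{it}. There the intersection curves are made essential by a homotopy, and the cases in the Jaco--Shalen--Johannson description of centralizers are examined. The Seifert fibered case is finished by Gabai's theorem on fibered $0$-surgeries and the calculation of the framing function of the trefoil. We need none of these steps. Instead we observe that exactly one intersection curve is essential, whereas the sum of all of them is null-homologous on the capped Seifert surface. On a torus this is impossible.

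Let $X$ be the exterior of $K$, and let $F\subset X$ be a Seifert surface of minimal genus $g(K)$. Put $\lambda=\partial F$, and take a meridian $\mu\subset\partial X$ crossing $\lambda$ once. The $0$-surgery is $M=X\cup V$, where $V$ is a solid torus in which $\lambda$ bounds a meridian disc. Adding this disc to $F$ gives a closed oriented surface $\widehat{F}\subset M$, which $\mu$ crosses transversely in one point. The core of $V$ generates $H_{1}(M)\cong\Z$. By Poincar\'e duality, the intersection number with the core is therefore an isomorphism $H_{2}(M)\rightarrow\Z$, and $[\widehat{F}]$ is a generator.

Besides the sphere theorem \cite{pa}, we use two standard results of Gabai.
\begin{enumerate}
\item[(G1)] In a compact oriented $3$-manifold, the Thurston norm agrees with the norm defined by singular surfaces \cite[Corollary 6.18]{ga}. In particular, a class in $H_{2}(M)$ represented by a map of a torus is represented by a disjoint union of embedded spheres and tori.
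\item[(G2)] The manifold $M$ is prime, and $g(K)$ is the least genus of a non-separating closed orientable surface embedded in $M$ \cite[Corollary 8.3]{ga3}.
\end{enumerate}

We begin by constructing the singular torus. This is Ito's construction, phrased in terms of the knot group as in \cite[Section 4]{gw}. The torus need not be immersed.

\begin{proposition}
\label{prop:torus}
If $n_{K}(0)<4$, then there are a map $f:T^{2}\rightarrow M$ and a simple closed curve $\gamma\subset T^{2}$ such that $f_{*}[T^{2}]=[\widehat{F}]$ and $f|_{\gamma}$ parametrizes $\mu$.
\end{proposition}

\begin{proof}
There is a compressing disc $D$ with either no holes or two holes of opposite signs. Remove from $D^{2}$ a thin collar of the boundary and a small disc around each hole. The remaining planar surface is mapped into $S^{3}-K\simeq X$. Its inner boundary curves, if any, are freely homotopic to $\mu$ and $\mu^{-1}$. Its outer boundary curve is homotopic to $K$ within a tubular neighborhood of $K$, so it is freely homotopic in $S^{3}-K$ to $\lambda\mu^{j}$ for some $j$. It is homologous to the sum of the inner curves, so $j=0$. Hence $\lambda$ is conjugate in $\pi_{1}(X)$ to $a\mu a^{-1}\mu^{-1}$ for some $a$, where $a=1$ if there are no holes.

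Let $\gamma$ and $\gamma'$ be the two coordinate circles of $T^{2}$, and let $\Delta\subset T^{2}$ be a disc disjoint from them. Send $\gamma$ to $\mu$ and $\gamma'$ to a loop representing $a$. By the conjugacy above, this extends to a map $T^{2}-\mathrm{Int}\,\Delta\rightarrow X$ taking $\partial\Delta$ homeomorphically to $\lambda$. Complete it to $f:T^{2}\rightarrow M$ by sending $\Delta$ homeomorphically to the meridian disc of $V$. Then $f$ crosses the core of $V$ exactly once, so $f_{*}[T^{2}]=[\widehat{F}]$ for a suitable orientation of $T^{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Suppose that $K$ is non-trivial and $n_{K}(0)<4$, and take $f$ and $\gamma$ as in Proposition \ref{prop:torus}. By (G2), $M$ is prime and has no non-separating sphere. So $M$ is irreducible, and $\pi_{2}(M)=0$ by the sphere theorem. By (G1), the non-zero class $f_{*}[T^{2}]$ is represented by embedded spheres and tori, one of which must be non-separating. Hence (G2) gives $g(K)=1$, and $\widehat{F}$ is a torus.

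\begin{claim}
\label{claim:inj}
Both $f$ and the inclusion $\widehat{F}\hookrightarrow M$ are injective on $\pi_{1}$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $h:T^{2}\rightarrow M$ be either map, and suppose that it kills a non-trivial element of $\pi_{1}(T^{2})$. In suitable coordinates $T^{2}=S^{1}\times S^{1}$, this element is $(k,0)$ with $k\geq1$. The map $h'(z,w)=h(z^{k},w)$ is null-homotopic on $S^{1}\times\{1\}$, so it extends over the space obtained by attaching a disc to $T^{2}$ along this circle. That space is homotopy equivalent to $S^{2}\vee S^{1}$. Since $\pi_{2}(M)=0$, we get $k[\widehat{F}]=h'_{*}[T^{2}]=0$, although $[\widehat{F}]$ generates $H_{2}(M)\cong\Z$.
\end{proof}

Make $f$ smooth without changing $f|_{\gamma}$, and then transverse to $\widehat{F}$ by a $C^{1}$-small perturbation. The loop $f|_{\gamma}$ still crosses $\widehat{F}$ transversely exactly once. Thus $C=f^{-1}(\widehat{F})$ is a disjoint union of oriented circles in $T^{2}$ which crosses $\gamma$ in exactly one point. Let $\alpha$ be the component through this point. We compute the class $[f(C)]\in H_{1}(\widehat{F})$ in two ways.

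The curves $\alpha$ and $\gamma$ cross once, so they form a basis of $H_{1}(T^{2})=\pi_{1}(T^{2})$. Any other component $\delta$ of $C$ is disjoint from both of them, and hence is trivial in this group. Then $f(\delta)$ is null-homotopic in $M$, and by Claim \ref{claim:inj} it is null-homotopic in $\widehat{F}$. The same claim shows that $f(\alpha)$ is not null-homotopic in $M$, so it is non-trivial in $\pi_{1}(\widehat{F})$. As $\widehat{F}$ is a torus, $\pi_{1}(\widehat{F})=H_{1}(\widehat{F})$, and we obtain
\[ [f(C)]=[f(\alpha)]\neq 0 \quad\text{in } H_{1}(\widehat{F}). \]

Now let $\beta$ be any loop in $\widehat{F}$ transverse to $f|_{C}$. Its intersections with $f|_{C}$ in $\widehat{F}$ are precisely its intersections with $f$ in $M$, and their signs agree up to one overall sign. Therefore
\[ [\beta]\cdot_{\widehat{F}}[f(C)] \;=\; \pm\,[\beta]\cdot_{M}f_{*}[T^{2}] \;=\; \pm\,[\beta]\cdot_{M}[\widehat{F}] \;=\; 0, \]
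where the last equality holds because $\beta$ can be pushed off the two-sided surface $\widehat{F}$. The intersection form of $\widehat{F}$ is non-degenerate, so $[f(C)]=0$. This contradiction proves the theorem.
\end{proof}

We end with a remark on sharpness. The figure-eight knot $E$ has $n_{E}(2)=n_{E}(-2)=2$, and $n_{K_{1}\# K_{2}}(0)\leq n_{K_{1}}(k)+n_{K_{2}}(-k)$ for all knots $K_{1},K_{2}$ and all $k$ \cite[Section 1]{gw}. Together with Theorem \ref{theorem:main}, this gives $n_{E\# E}(0)=4$. So the bound is attained by a knot of genus two. In particular, the inequality $n_{K}(0)\geq 4g(K)$ proposed in \cite[Conjecture 1]{it} can hold only under an additional hypothesis on $K$.

\end{document}
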